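\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[prop]{Remark}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{The degrees of closed points on Poonen's threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Summary}: Colliot-Thélène proved that Poonen's threefolds, which are fibred over a curve of genus $g$, have points of every degree $n\geq 2g+1$. We lower the bound to $g$ when the marked point of the curve is not a Weierstrass point and the Jacobian has dense rational points. Both bounds are optimal, in every genus and over every number field. For each pointed curve we determine the exact set of degrees that must occur, when the fibration has degree at least $g$. This rests on a local-global principle for closed points of given degree. We show that the principle can fail for fibrations of smaller degree.

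\bigskip

{\em Keywords}: closed points, zero-cycles, Châtelet surfaces, Hasse principle, Hilbert irreducibility.

MSC 2020. Primary: 14G05, 14G12, 11G35. Secondary: 11G30, 12E25.

\section{Introduction}

Let $k$ be a number field. By letting a Châtelet surface vary over a curve $C$, Poonen \cite{Po2} obtained threefolds $X$ whose lack of rational points is not explained by the étale Brauer--Manin obstruction. The fibre above some point $P\in C(k)$ is smooth and everywhere locally soluble. Colliot-Thélène \cite{CT} deduced from this that $X$ has a point of degree $n$ for each $n\geq 2g+1$, where $g$ is the genus of $C$, and hence a zero-cycle of degree 1.

The consequence for zero-cycles was later extended to large classes of fibrations by Liang \cite{Li}, Wittenberg \cite{Wi} and Harpaz--Wittenberg \cite{HW}, under a finiteness assumption on the Tate--Shafarevich group of the Jacobian $J$ of $C$. These papers work with effective cycles of large degree. We know of no earlier work on the degrees below $2g+1$, which are the subject of this note.

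We show that if $P$ is not a Weierstrass point, then the points of degree $n$ are Zariski dense in $X$ for all $n\geq g+1$, and also for $n=g$ if $J(k)$ is Zariski dense. Theorem \ref{explicit} covers arbitrary $P$. Over every number field and in every genus, the set of degrees of closed points can consist exactly of the even integers and the integers $\geq g$. For a Weierstrass point it can consist exactly of the even integers and the integers $\geq 2g+1$ (Theorem \ref{sharp}).

More generally, we define a set of degrees in terms of $(C,P)$ and the quadratic field splitting the conics. It is contained in the set of degrees of every $X$ with $\ell\geq g$, and equals it for some such $X$ (Theorem \ref{exact}). Here $\ell$ is the degree of the fibration; in Poonen's construction it is the degree of the auxiliary map $C\to\bP^1$.

The proof goes through a local-global principle, which does not require the point $P$ (Theorem \ref{lg}). If infinitely many closed points of degree $n$ of $C$ have everywhere locally soluble fibres, then infinitely many have fibres with a rational point. This holds for every $n$ if $J(k)$ is finite or $J$ is simple, and in all cases for $n$ outside the interval $\ell<n\leq g$. One would like to drop this last restriction, but the resulting statement is false (Theorem \ref{counter}). All results are unconditional.

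Section 2 describes the varieties. Section 3 proves the irreducibility statements we need. Inside a linear system the argument is that of \cite{CT}. For points moving along an abelian variety we combine a theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} with two opposite bounds on ramification. Hilbert irreducibility for points of fixed degree on curves is studied by Kadets and Neftin \cite{KN}, who show, using the curves of Debarre and Fahlaoui \cite{DF}, that it can fail; see also \cite{VV} and \cite{Ga}. Section 4 contains the existence theorems, Section 5 their optimality, and Section 6 the counterexample.

\section{The varieties}

Fix a nonsquare $a\in k^*$ and a smooth, projective, geometrically connected curve $C$ over $k$, of genus $g$, with Jacobian $J$. Let $\mathcal L$ be a line bundle of degree $\ell>0$ on $C$. Let
$$s\in H^0(C\times\bP^1,\mathcal L^{\otimes2}\boxtimes\cO(4))$$
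be a section whose zero scheme $Z$ is a smooth curve. Being ample, $Z$ is geometrically integral. It has degree 4 over $C$ and degree $2\ell$ over $\bP^1$. Let $X\to C\times\bP^1$ be the conic bundle $y^2-az^2=sw^2$, and let $f:X\to C$ be the projection.

In \cite{Po2} and \cite{CT}, the section $s$ is pulled back along a map $\gamma:C\to\bP^1$ from a section $s_1$ on $\bP^1\times\bP^1$ with smooth zero scheme $Z_1$. The branch locus of the first projection $Z_1\to\bP^1$ avoids $\infty$ and the branch locus of $\gamma$. Poonen takes $s_1=u^2P_\infty(x)+v^2P_0(x)$ with coprime separable quartics $P_\infty,P_0$, so that $\ell=\deg\gamma$. The two hypotheses of the theorem of \cite{CT} give:

\medskip
(H) \emph{There is a point $P\in C(k)$ such that $X_P$ is smooth and has points in every completion of $k$.}
\medskip

For a field $F\supset k$ and $c\in C(F)$, the section $s$ restricts to a nonzero binary quartic $s_c$, defined up to squares. The fibre $X_c$ has an $F$-point if and only if $s_c$ takes a value of the form $y^2-az^2$ at some point of $\bP^1(F)$.

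Call a closed point $M\in C$ \emph{soluble} if $X_M(k(M))\neq\emptyset$, and \emph{locally soluble} if $X_M$ has points in all completions of $k(M)$. As in \cite{CT}, we rely on the following theorem.

\begin{thm}[{\cite[Theorem 8.11]{CSS}}]\label{css}
If $Z_M=Z\times_CM$ is integral, that is, if $s_M$ is irreducible over $k(M)$, then $X_M$ satisfies the Hasse principle and weak approximation.
\end{thm}

In particular, if such an $M$ is locally soluble, the $k(M)$-points are Zariski dense in $X_M$.

\begin{lem}\label{local}
{\rm (a)} Let $c\in C(F)$. If $X_c$ has a point over an extension of $F$ of odd degree, then it has an $F$-point.

{\rm (b)} There is a finite set $S_0$ of places of $k$ such that $X(F)\to C(F)$ is onto for every $v\notin S_0$ and every finite extension $F/k_v$.

{\rm (c)} Let $D\in\Sym^nC(k_v)$. Suppose that for each closed point $c$ of $D$ the fibre $X_c$ is smooth and has a $k_v(c)$-point. Then the same holds for all divisors close to $D$.
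\end{lem}

\begin{proof}
(a) We may assume that $a$ is not a square in $F$. Write $s_c=q(x_0^2,x_0x_1,x_1^2)$ with $q$ a quadratic form. Over a field not containing $\sqrt a$, the surface $X_c$ has a point if and only if the two quadrics $y^2-az^2=q(t_0,t_1,t_2)$ and $t_0t_2=t_1^2$ in $\bP^4$ have a common point. By the Amer--Brumer theorem \cite{Br}, this property descends along extensions of odd degree.

(b) Since $Z$ is finite over $C$, for almost all $v$ every $s_c$ has nonzero reduction in a fixed integral model. If the residue field is large enough, $s_c$ takes a unit value. A unit is a norm from an unramified extension.

(c) By Krasner's lemma, the residue field of a point $c'$ close to $c$ contains $k_v(c)$. Only finitely many fields occur, since their degree is at most $n$. Apply the implicit function theorem over each of them.
\end{proof}

\section{Their degeneracy curve}

In the first two lemmas the ground field is $\bar k$. For a finite morphism $C'\to C$ of smooth, projective, connected curves, with ramification divisor $R$, put
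$$\rho(C'/C)=\frac{\deg R}{\deg(C'/C)}.$$

\begin{lem}\label{lower}
If $Z\times_CC'$ is reducible, then $\rho(C'/C)\geq2\ell$.
\end{lem}

\begin{proof}
Let $m=\deg(C'/C)$. The curve $Z\times_CC'\subset C'\times\bP^1$ is reduced. Write it as $Z'+Z''$, with degrees $j$ and $4-j$ over $C'$, where $0<j<4$. Then $Z'$ has degree $jm/4$ over $Z$, hence degree $jm\ell/2$ over $\bP^1$, and similarly for $Z''$. Therefore
$$Z'\cdot Z''=j(4-j)m\ell .$$

Now compute this number locally. Let $c'\in C'$ have ramification index $e$ over $c\in C$. If $e=1$, then $Z'+Z''$ is smooth above $c'$, and $c'$ contributes nothing.

In general, let $z\in Z$ have ramification index $i$ over $c$. If $i\geq2$, a local coordinate $x$ on $\bP^1$ is a uniformizer on the smooth curve $Z$ at $z$. The differences between the $i$ Puiseux expansions of $x$ thus have order exactly $1/i$ at $c$, hence $e/i$ at $c'$. If $i'$ of these expansions belong to $Z'$ and $i''$ to $Z''$, the local intersection number is $ei'i''/(i'+i'')$. This formula also holds when $i=1$.

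The function $i'i''/(i'+i'')$ is concave and homogeneous, hence superadditive. Summing over $z$, we see that $c'$ contributes at most $ej(4-j)/4$. For $e\geq2$ this is at most $(e-1)j(4-j)/2$. Hence $m\ell\leq\frac12\deg R$.
\end{proof}

\begin{lem}\label{upper}
Let $A$ be an abelian variety and $D\subset A\times C$ a prime divisor of degree $d\geq1$ over $A$. Assume that the induced morphism $A\to\Pic^dC$ is not constant. Let $\tilde D$ be the normalization of $D$, and $\tilde D\xrightarrow{\psi}C'\to C$ the Stein factorization. Then $\rho(C'/C)<2d$.
\end{lem}

\begin{proof}
The fibres $D_c\subset A$ are algebraically equivalent effective divisors. They are all invariant under the identity component of the kernel of the homomorphism $A\to A^\vee$ which they define. Dividing $A$ and $D$ by this abelian subvariety changes neither $d$ nor $C'$. We may therefore assume that the class $H$ of $D_c$ is ample. Put $r=\dim A$.

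By adjunction, the pullback of $D+K_C$ to $\tilde D$ is equivalent to $K_{\tilde D}$ plus the conductor, which is effective. The invariant 1-forms of $A$ span the cotangent space at the generic point of $\tilde D$. Exterior product with $r-1$ suitable such forms gives a nonzero map $\psi^*\omega_{C'}\to\omega_{\tilde D}$ on the smooth locus. So $K_{\tilde D}-\psi^*K_{C'}$ is an effective class, and consequently so is $D|_{\tilde D}-\psi^*R$. Intersecting with the nef class $H$ gives
$$D^2\cdot H^{r-1}\geq\rho(C'/C)\,H^r .$$

Let $\Gamma\subset A$ be a general intersection of $r-1$ members of $|3H|$. The restriction of $D$ to $\Gamma\times C$ is a correspondence of degrees $d$ and $3^{r-1}H^r$, with self-intersection $3^{r-1}D^2\cdot H^{r-1}$. It is not numerically a sum of fibres, because $\Gamma\to\Pic^dC$ is not constant. The Castelnuovo--Severi inequality \cite[V, Ex.~1.9]{Ha} is therefore strict, and reads $D^2\cdot H^{r-1}<2dH^r$.
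\end{proof}

We return to the number field $k$. The theorem of \cite[Theorem 1.3]{CDJLZ} is the following. Let $\Lambda\subset A(k)$ be a Zariski dense subgroup of an abelian variety, and let $Y_i\to A$ be finitely many ramified finite covers, with $Y_i$ normal and integral. Then $\Lambda$ contains a coset of finite index none of whose points lifts to any $Y_i(k)$.

\begin{lem}\label{hilbert}
Let $A$ be an abelian variety with $A(k)$ Zariski dense, and $Y\to A$ a finite cover with $Y$ normal and integral. Assume that for every $N\geq1$ the pullback of $Y$ by $[N]:A\to A$ has integral generic fibre. Let $S$ be a finite set of places and $U$ a neighbourhood of $0$ in $\prod_{v\in S}A(k_v)$. Then the points $b\in A(k)\cap U$ with $Y_b$ integral are Zariski dense in $A$.
\end{lem}

\begin{proof}
Let $\tilde Y\to A$ be the Galois closure, with group $G$ of order $N$. Outside the branch locus, $Y_b$ is reducible only if $b$ lifts to a rational point of $\tilde Y/G'$ for some subgroup $G'$ which is intransitive on the sheets of $Y$.

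Suppose that such a $\tilde Y/G'$ is étale over $A$ and has a rational point above $NA(k)$. Up to a translation by an element of $NA(k)$, it is then an isogeny of degree dividing $N$. So $[N]$ factors through it, which contradicts the assumption.

Choose a subgroup $\Lambda\subset NA(k)$ of finite index which satisfies the conditions imposed by $U$ at the finite places, and whose closure $\bar\Lambda$ in $\prod_{v\mid\infty}A(k_v)$ is connected. The theorem just quoted gives a coset $b_0+\Lambda'\subset\Lambda$ of finite index whose points lift to none of the ramified covers $\tilde Y/G'$. The subgroup $\Lambda'$ is dense in the compact connected group $\bar\Lambda$. Hence finitely many translates of $(b_0+\Lambda')\cap U$ cover $b_0+\Lambda'$, and this intersection is Zariski dense.
\end{proof}

The assumption on $Y$ holds as soon as $Y$ is étale above $0$ and $Y_0$ is integral. Indeed, every component of the pullback then passes through the unique point above $0$, where the pullback is smooth.

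Let $W_n\subset\Pic^nC$ be the locus of effective classes. Following \cite{BELOV}, a closed point $M$ of degree $n$ is \emph{non-isolated} if $h^0(M)\geq2$, or if $[M]+A\subset W_n$ for some nonzero abelian subvariety $A\subset J$ with $A(k)$ Zariski dense. Faltings's theorem on subvarieties of abelian varieties implies that $C$ has only finitely many isolated points \cite[Theorem 4.2]{BELOV}. If $h^0(M)\geq2$, then $|M|$ has no base point, since its fixed part is a $k$-rational divisor strictly contained in $M$.

\begin{prop}\label{approx}
Let $S$ be a finite set of places, let $n\geq1$, and let $\Omega\subset\prod_{v\in S}\Sym^nC(k_v)$ be open. In each of the following cases, $\Omega$ contains infinitely many closed points $M$ of degree $n$ with $Z_M$ integral.

{\rm (1)} $\Omega$ meets $\prod_{v\in S}|L|(k_v)$ for some base point free line bundle $L$ of degree $n$.

{\rm (2)} $n=g$, the group $J(k)$ is Zariski dense, and $\Omega$ contains a $k$-rational divisor $D$ with $h^0(D)=1$.

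{\rm (3)} $n\leq\ell$, and $\Omega$ contains a non-isolated closed point $D$.
\end{prop}

\begin{proof}
(1) We argue as in \cite{CT}. The incidence variety in $Z\times|L|$ is a projective bundle over $Z$, hence integral. It is finite over $|L|$, with fibre $Z\times_CD$ above $D$. Apply Hilbert's irreducibility theorem with weak approximation \cite{Ek}. If $Z\times_CD$ is integral, so is $D$.

In case (3) we may now assume $h^0(D)=1$. Let $A\subset J$ be as in the definition of a non-isolated point. In case (2) put $A=J$. For $b$ in a Zariski neighbourhood $A^0$ of $0$ in $A$, the class $[D]+b$ contains a unique effective divisor $D_b$, and $b\mapsto D_b$ is an injective morphism $A^0\to\Sym^nC$. For $N\geq1$ let
$$\cD_N=\{(b,c):\ Nb\in A^0,\ c\in D_{Nb}\}\subset A\times C .$$
This scheme is finite and flat of degree $n$ over $[N]^{-1}A^0$. We claim that it is integral and that the quartic $s$ is irreducible over its function field. The proposition then follows from Lemma \ref{hilbert}, applied to the normalization of $A$ in the function field of $Z\times_C\cD_1$.

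Note that if $s$ factors over an extension of $\bar k(C)$, it already factors over the algebraic closure of $\bar k(C)$ in that extension.

In case (2), $\cD_N$ is open in the pullback of $[N]$ along $C\times\Sym^{g-1}C\to J$. This pullback is geometrically connected, because the geometric fundamental group of $C$ maps onto that of $J$. It is smooth and proper over $C$, so its Stein factorization $C'\to C$ is étale. Thus $\rho(C'/C)=0$, and Lemma \ref{lower} proves the claim.

In case (3), the fibre of $\cD_N$ above $0$ is the closed point $D$, so $\cD_N$ is integral. The closures of its geometric components are conjugate prime divisors of some degree $d\leq n$ over $A$. The morphisms $A\to\Pic^dC$ which they define add up to $b\mapsto[D]+Nb$. Being conjugate, they are all nonconstant. For each component, Lemma \ref{upper} gives $\rho(C'/C)<2d\leq2\ell$, and Lemma \ref{lower} proves the claim.
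\end{proof}

\section{Existence of closed points of given degree}

Let $\mathcal H(P)$ be the set of positive integers $n$ such that $nP$ is the polar divisor of a function. For $g\geq1$ its complement consists of the $g$ gaps at $P$. The largest gap $\lambda$ satisfies $g\leq\lambda\leq2g-1$ and $h^1(\lambda P)=0$. One has $\lambda=g$ exactly when $P$ is not a Weierstrass point.

\begin{thm}\label{explicit}
Assume {\rm (H)}. Then $X$ has closed points of every even degree. The closed points of degree $n$ are Zariski dense in $X$ in each of the following cases:

{\rm (i)} $n\in\mathcal H(P)$;

{\rm (ii)} $n\geq\lambda$, and $J(k)$ is Zariski dense in $J$;

{\rm (iii)} $n\geq2g-1$, and $J(k)$ is infinite.

\noindent In particular, if $P$ is not a Weierstrass point, they are dense for all $n\geq g+1$, and for all $n\geq g$ if $J(k)$ is Zariski dense.
\end{thm}

\begin{proof}
The variety $X$ contains smooth conics over $k$. A conic has maps to $\bP^1$ of every even degree. By Hilbert's theorem it has infinitely many closed points of every even degree.

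By Lemma \ref{local}(b),(c), there is a neighbourhood $\Omega$ of $nP$ in $\prod_{v\in S_0}\Sym^nC(k_v)$ such that every closed point in $\Omega$ is locally soluble. By Theorem \ref{css}, it is enough to check that Proposition \ref{approx} applies to every neighbourhood $\Omega$ of $nP$, for any finite set of places.

In case (i), use part (1) with $L=\cO(nP)$. There remain $n=\lambda$ in (ii) and $n=2g-1$ in (iii). If $n=g$, part (2) applies. Suppose $n>g$. Since $h^1(nP)=0$, the map $\Sym^nC\to\Pic^nC$ is smooth at $nP$. So $\Omega$ meets the linear system of $nP+b$ for all $b\in J(k)$ in some neighbourhood $U$ of $0$. We must choose $b$ so that this system has no base point.

By Riemann--Roch, the classes with a base point lie in $K_C+W_1-W_{2g-1-n}$, which has dimension at most $2g-n<g$. By compactness, finitely many translates of $J(k)\cap U$ cover $J(k)$. In case (ii) the set $J(k)\cap U$ is thus Zariski dense, and a suitable $b$ exists. In case (iii) it is infinite. The excluded locus is then a copy of $C$, with $g\geq2$, so it has finitely many rational points by Faltings's theorem.
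\end{proof}

The next theorem does not assume (H).

\begin{thm}\label{lg}
Let $n\geq1$. Assume that $n>g$, or $n\leq\ell$, or $J(k)$ is finite, or $J$ is simple over $k$. The following are equivalent.

{\rm (a)} $C$ has infinitely many soluble closed points of degree $n$.

{\rm (b)} $C$ has infinitely many locally soluble closed points of degree $n$.

{\rm (c)} $C$ has a non-isolated, locally soluble closed point $M$ of degree $n$ with $X_M$ smooth.

\noindent When they hold, the closed points of degree $en$ are Zariski dense in $X$ for every $e\geq1$.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Since isolated points and singular fibres are finite in number, (b) implies (c).

Assume (c). Lemma \ref{local} gives a neighbourhood $\Omega$ of $M$ in $\prod_{v\in S_0}\Sym^nC(k_v)$ whose closed points are locally soluble. We check that Proposition \ref{approx} applies. If $h^0(M)\geq2$, use part (1). This is always so if $n>g$ or if $J(k)$ is finite. If $h^0(M)=1$ and $J$ is simple, then $W_n=\Pic^nC$, so $n=g$; moreover $J(k)$ is dense, and part (2) applies. If $n\leq\ell$, use part (3).

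By Theorem \ref{css}, we obtain infinitely many closed points $M'$ of degree $n$ with $X_{M'}(k(M'))$ dense in $X_{M'}$. This proves (a). Each of these surfaces contains infinitely many conics isomorphic to $\bP^1_{k(M')}$, which gives the last assertion.
\end{proof}

\begin{cor}
Assume that $\ell\geq g$, or $J(k)$ is finite, or $J$ is simple. The closed points of degree $n$ are Zariski dense in $X$ if and only if $n$ has a divisor $d$ such that either condition {\rm (c)} holds in degree $d$, or $n/d$ is even and $C$ has infinitely many closed points of degree $d$.
\end{cor}

\begin{proof}
For sufficiency, use the theorem in the first case, and points of even degree on the conics of the fibres in the second. Conversely, a dense set of points of degree $n$ lies above infinitely many points of $C$ of some degree $d\mid n$. If $n/d$ is odd, these are soluble by Lemma \ref{local}(a).
\end{proof}

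\begin{rmq}
Under (H), if $C(k)$ is infinite, then $X(k)$ is Zariski dense. For $g=0$ this is observed in \cite{CT}. For $g=1$ it is the case $n=1$ of Theorem \ref{explicit}.
\end{rmq}

\section{The exact range of degrees}

Fix $C$, $P$ and $a$. Let $v$ be a place and $F\subset\bar k_v$ a finite extension of $k_v$. Call a point $c\in C(F)$ \emph{neutral} if $c=P$, or $a$ is a square in $F$, or $[F:k_v(c)]$ is even.

A \emph{test} in degree $d$ consists of a finite set $S$ of places and, for each $v\in S$ and each $F/k_v$ of degree at most $d$, an open set $U_F\subset C(F)$ containing the neutral points. A closed point $M$ of degree $d$ \emph{passes} the test if $c\in U_{k_v(c)}$ for all $v\in S$ and all $c\in C(\bar k_v)$ above $M$. We call $d$ \emph{admissible} if every test in degree $d$ is passed by infinitely many closed points of degree $d$. Put
$$\mathcal E(C,P,a)=\{n\geq1:\ n\text{ is even or has an admissible divisor}\}.$$

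This definition does not involve $X$. The proof of Theorem \ref{explicit} shows that the integers in (i), (ii) and (iii) are admissible. In particular, all but finitely many integers are.

\begin{thm}\label{exact}
{\rm (1)} Let $X$ satisfy {\rm (H)} at $P$. Assume that $\ell\geq g$, or $J(k)$ is finite, or $J$ is simple. Then $X$ has closed points of every degree in $\mathcal E(C,P,a)$.

{\rm (2)} Let $y^2-az^2=Q(x)$ be a Châtelet surface over $k$ which violates the Hasse principle. There is a threefold $X$ as in \cite{CT}, with $\ell\geq g$ and with this surface as fibre above $P$, whose set of degrees of closed points is exactly $\mathcal E(C,P,a)$.
\end{thm}

\begin{proof}
(1) Let $c\in C(F)$ be neutral. We claim that $X_c$ has an $F$-point at which $f$ is smooth. For $c=P$ this is (H). Otherwise choose a point of $\bP^1(k_v(c))$ where $s_c$ does not vanish. The conic above it is smooth, and $f$ is smooth along it. It has an $F$-point, since either $\sqrt a\in F$ or $F$ has even degree over the local field $k_v(c)$.

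By the implicit function theorem, the interiors of the sets $f(X(F))$, for $v\in S_0$, form a test. Every closed point passing it is locally soluble. We conclude by Theorem \ref{lg}, and by Theorem \ref{explicit} for even degrees.

(2) \emph{Step 1: the local points to be excluded.} For each of the finitely many odd non-admissible $d$, choose a test passed by only finitely many closed points. Consider the compact sets $C(F)\setminus U_F$. If $M\neq P$ is one of the points which pass, then $a$ is not a square in $k(M)$, hence not in some completion $F$ of $k(M)$. The corresponding point of $C(F)$ is not neutral.

Take the union of all these sets and points and of their conjugates. We obtain a finite set $S$ of places, finitely many fields $F/k_v$ with $v\in S$, and compact sets $T_F\subset C(F)$ of non-neutral points, with $\sigma T_F=T_{\sigma F}$ for all $\sigma\in\mathrm{Gal}(\bar k_v/k_v)$. They have the following property:

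\medskip
$(*)$ \emph{Every closed point $M\neq P$ of odd non-admissible degree defines a point of $T_F$ for some completion $F$ of $k(M)$.}
\medskip

\emph{Step 2: the map $\gamma$.} We construct a function $\gamma\in k(C)$, with a single pole of order at least $g$ at $P$, such that for all $F$ and $c\in T_F$ the value $\gamma(c)$ is nonzero and is not a norm from $F(\sqrt a)$. We first find a regular function $\gamma_v$ on $(C\setminus P)_{k_v}$ with this last property, for each $v\in S$. At an archimedean place take $\gamma_v=-1$.

Let $v$ be finite. Let $E/k_v$ be a finite Galois extension containing the fields $F$, let $G$ be its group, and put $T=\bigcup T_F\subset C(E)$. For $c\in T$, choose $\theta_c\in k_v(c)^*$ with nontrivial Hilbert symbol $(a,\theta_c)$. The symbol stays nontrivial over every $F$ with $c\in T_F$, because $[F:k_v(c)]$ is odd.

Choose a compact open neighbourhood $V_c$ of $c$ in $T$ which is stable under the stabilizer of $c$, disjoint from its other conjugates, and disjoint from each $T_F$ not containing $c$. On $GV_c$, consider the function equal to $\sigma\theta_c$ on $\sigma V_c$. Finitely many sets $GV_c$ cover $T$. Remove from each the preceding ones. We obtain a locally constant, $G$-equivariant function $\theta:T\to E^*$ whose values on $T_F$ lie in $F$ and are not norms.

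By Kaplansky's version of the Stone--Weierstrass theorem \cite{Ka}, regular functions on $(C\setminus P)_E$ approximate $\theta$ uniformly on $T$. Averaging over $G$ gives approximants defined over $k_v$. A close enough approximant is the required $\gamma_v$. Weak approximation in $H^0(C,mP)$, for large $m$, now gives $\gamma$ with a pole of order exactly $m$.

\emph{Step 3: the threefold.} Put $q=x_0^2-ax_1^2$ and
$$s_1=\varepsilon^2u^2Q+uvQ_1+v^2Q_0,$$
where $\varepsilon\in k^*$ and $Q_1,Q_0$ are binary quartics over $k$. Take $(\varepsilon,Q_1,Q_0)$ close to $(0,q^2,0)$ at the places of $S$. With $\varepsilon$ fixed, take $(Q_1,Q_0)$ general.

The base points of this family of curves are given by $v=Q=0$, and $Z_1$ is smooth there because $Q$ is separable. By Bertini's theorem, $Z_1$ is smooth. The branch locus of $Z_1\to\bP^1$ avoids $\infty$. For general $(Q_1,Q_0)$ it also avoids the finitely many other branch points of $\gamma$. Let $X$ be defined by the pullback of $s_1$ along $u/v=\gamma$. Then $\ell=m\geq g$, and $X_P$ is the given surface.

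If $T_F\neq\emptyset$, then $q$ has no zero in $\bP^1(F)$. On the compact set $T_F\times\bP^1(F)$, the quotient $s_c(x)/\gamma(c)q(x)^2$ is uniformly close to 1, hence a square. So $X_c(F)=\emptyset$ for all $c\in T_F$. By $(*)$, no closed point $M\neq P$ of odd non-admissible degree is soluble. Neither is $P$.

If $X$ has a closed point of odd degree $n$, its image in $C$ is soluble by Lemma \ref{local}(a). The degree of this image is therefore an admissible divisor of $n$. The opposite inclusion is (1).
\end{proof}

\begin{thm}\label{sharp}
For every number field $k$ and every $g\geq1$, there are threefolds satisfying the hypotheses of \cite{CT}, over curves of genus $g$, of the following two kinds.

{\rm (1)} The degrees of the closed points are exactly the even integers and the integers $\geq2g+1$.

{\rm (2)} The point $P$ is not a Weierstrass point, $J(k)$ is Zariski dense, and the degrees of the closed points are exactly the even integers and the integers $\geq g$.
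\end{thm}

\begin{proof}
Some Châtelet surface over $k$ violates the Hasse principle \cite[Proposition 5.1]{Po1}. By Theorem \ref{exact}(2), it suffices to find pairs $(C,P)$ for which $\mathcal E(C,P,a)$ is the stated set.

By Hilbert's theorem with weak approximation, there is a monic polynomial $\varphi\in k[x]$ of degree $m=2g+1$, with Galois group $\mathfrak S_m$, which is integral at some odd prime $\mathfrak p$ and whose discriminant has valuation 1 there. Let $C_d$ be the curve $dy^2=\varphi(x)$ and $J_d$ its Jacobian.

The Galois module $V=J_d[2]$ does not depend on $d$. It is the simple nontrivial summand of the permutation module $\mathbb F_2^m=\mathbb F_2\oplus V$. Hence $J_d$ is simple over $k$ and has no rational point of order 2. Shapiro's lemma gives $H^1(\mathfrak S_m,V)=0$.

Fix two primes of good reduction for $\varphi$, with distinct odd residue characteristics. We only use values of $d$ with odd valuation at both. At each of them, inertia acts by $-1$ on the torsion of order prime to the residue characteristic. So $J_d(k)$ is torsion-free.

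(2) Take $d=\varphi(x_0)$, where $x_0$ has valuation $-1$ at the two primes, and $P=(x_0,1)$. This is not a Weierstrass point. The class of $P-\infty$ is nonzero, hence of infinite order, so $J_d(k)$ is dense. All $n\geq g$ are therefore admissible. On a hyperelliptic curve, a base point free system of degree less than $g$ has even degree. As $J_d$ is simple, every closed point of odd degree $n<g$ is isolated. There are finitely many, so such an $n$ is not admissible.

(1) Take $P=\infty$, and suppose that $J_d(k)=0$. A closed point $M\neq P$ of degree $n$ is then equivalent to $nP$, so $n\in\mathcal H(P)$. The odd admissible integers are thus exactly those $\geq2g+1$.

It remains to find $d$ with $J_d(k)=0$. We use the twisting method of Mazur and Rubin \cite{MR}; see \cite{Yu} and \cite{GP} for related results on hyperelliptic Jacobians. Let $d$ be a unit at $\mathfrak p$. Then $C_d$ has a regular model at $\mathfrak p$ with geometrically integral fibre, so the Néron model of $J_d$ has connected fibre there. At $\mathfrak p$, as at the good odd primes, the local condition defining the 2-Selmer group $\mathrm{Sel}(J_d)\subset H^1(k,V)$ is then the unramified one.

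Suppose that $0\neq\xi\in\mathrm{Sel}(J_d)$. It cuts out an extension of $k$ with group $V\rtimes\mathfrak S_m$. The maximal abelian subextension is $k(\sqrt{\mathrm{disc}\,\varphi})$, which is ramified at $\mathfrak p$. Let $\mathfrak m$ be the product of 8, the real places, and the bad primes of $C_d$ other than $\mathfrak p$. The ray class field modulo $\mathfrak m$ is linearly disjoint from our extension.

By Chebotarev's theorem there is a good odd prime $\mathfrak q=(\pi)$, with $\pi\equiv1\bmod\mathfrak m$, whose Frobenius is $(e,\tau)$, where $\tau$ is an $(m-1)$-cycle and $e\notin(\tau-1)V$. The group $H^1_{\rm nr}(k_{\mathfrak q},V)=V/(\tau-1)V$ has order 2. It is generated by $\xi$ and is its own orthogonal for the local Tate pairing.

The local conditions for $J_d$ and $J_{d\pi}$ agree away from $\mathfrak q$, and are isotropic. By reciprocity, any $\xi'\in\mathrm{Sel}(J_{d\pi})$ is orthogonal to $\xi$ at $\mathfrak q$, hence unramified there. On the other hand, $J_{d\pi}$ has no point of order 4 over the maximal unramified extension of $k_{\mathfrak q}$. So $J_{d\pi}(k_{\mathfrak q})/2$ is generated by 2-torsion points, and the nonzero ones have ramified Kummer classes. Hence $\xi'$ vanishes at $\mathfrak q$.

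It follows that $\mathrm{Sel}(J_{d\pi})$ is a subgroup of $\mathrm{Sel}(J_d)$ not containing $\xi$. After finitely many steps the Selmer group is zero, and then so is the torsion-free group of rational points.
\end{proof}

\begin{rmq}
If $J(k)$ is finite, admissibility can be checked one place at a time. An integer $d$ is admissible if and only if one of the finitely many base point free systems of degree $d$ has, for every $v$ and every choice of the $U_F$, a reduced member over $k_v$ whose points $c$ lie in $U_{k_v(c)}$. Sufficiency is Proposition \ref{approx}(1). For necessity, intersect the tests which exclude the individual systems. If $J(k)=0$, the admissible integers are exactly the elements of $\mathcal H(P)$.
\end{rmq}

\section{A counterexample in the remaining range}

\begin{thm}\label{counter}
There exist a threefold $X$ over $\Q$, satisfying the hypotheses of \cite{CT}, and an odd integer $n$ such that $C$ has infinitely many locally soluble closed points of degree $n$, but only finitely many soluble ones.
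\end{thm}

Take $a=5$, $q_1=x_0^2+2x_1^2$, $q_2=2x_0^2+5x_1^2$, and
\begin{align*}
s_1&=(u^2-5v^2)q_1q_2+1200v^2(q_2-q_1)^2\\
&=u^2q_1q_2+5v^2(17x_0^2+50x_1^2)(14x_0^2+43x_1^2).
\end{align*}
This section has Poonen's shape. Let $V\to\bP^1$ be the corresponding family of surfaces. Let $Y\to\bP^1$ be the double cover
$$w^2=(u^2-5v^2)(u^2-5\cdot31^2v^2).$$
It has genus 1 and splits above $\infty=(1:0)$. At its branch points the quartic $s_1$ is a constant times a square, so these are branch points of $Z_1\to\bP^1$.

\begin{lem}\label{bm}
Let $L$ be a number field of odd degree, and let $t\in\bP^1(L)$ lift to $Y(L)$. Then $V_t$ has points in all completions of $L$, but no $L$-point.
\end{lem}

\begin{proof}
Write $t=(u:v)$ and $\tau=1200v^2/(u^2-5v^2)$. Then
$$1-4\tau=\frac{u^2-5\cdot31^2v^2}{u^2-5v^2}$$
is a square, so $\tau=\mu(1-\mu)$ with $\mu\in L$. Put $q_1'=(1-\mu)q_1+\mu q_2$ and $q_2'=\mu q_1+(1-\mu)q_2$. Up to the norm $u^2-5v^2$, the quartic of $V_t$ is $q_1'q_2'$.

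Let $F$ be a completion of $L$ in which 5 is not a square. It is nonarchimedean, and its residue characteristic is not 31. Scale $(u,v)$ to be primitive. Since elements of $1+4\mathfrak m_F$ are squares, we have $|u^2-5v^2|\geq|20|$. Hence $\tau\in60\,\cO_F$. It follows that $1-4\tau$ is a unit: this is clear in residue characteristic 2 or 5, and otherwise its numerator and denominator are units. So $\mu$ is integral and $1-2\mu$ is a unit. Thus $q_1',q_2'$ form a basis of $\cO_Fx_0^2\oplus\cO_Fx_1^2$, as $q_1,q_2$ do.

Suppose that the residue characteristic is not 5. Then units are norms. The product $q_1'q_2'$ is a unit at one of $(1,0)$, $(0,1)$, $(1,1)$, so $V_t(F)\neq\emptyset$. At any primitive $x$, one of the $q_i'(x)$ is a unit.

Suppose that the residue characteristic is 5. Then $\mu$ reduces to 0 or 1, and the $q_i'$ reduce to $x_0^2+2x_1^2$ and $2x_0^2$ in some order. Their product at $(1,1)$ is a square, so $V_t(F)\neq\emptyset$. At any primitive $x$, one of the $q_i'(x)$ is twice a nonzero square.

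Now suppose that $V_t$ has an $L$-point above $x$. The quaternion class $(5,q_i'(x))$ does not depend on the choice of $i$ with $q_i'(x)\neq0$. It is trivial at the places not dividing 5, and equal to $(5,2)$ at those dividing 5. Its invariants add up to $[L:\Q]/2\neq0$ in $\Q/\mathbb Z$, contradicting reciprocity.
\end{proof}

We shall construct $C\to\bP^1$ so that every non-isolated point of degree $n$ lifts to $Y$. To control these points we use Bogomolov's inequality, in the manner of Lazarsfeld \cite{Laz} and Smith--Vogt \cite{SV}.

Call an effective Weil divisor $G$ on a normal projective variety \emph{semipolar} if $2G$ and $3G$ are polar divisors of rational functions. A non-isolated point $M$ is semipolar. This is clear if $h^0(M)\geq2$. Otherwise, consider the family $D_b$ in the proof of Proposition \ref{approx}. Its fixed part is rational and strictly contained in $M$, hence zero. For general $b$, the divisors $D_b+D_{-b}\sim2M$ and $2D_b+D_{-2b}\sim3M$ are therefore disjoint from $M$.

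\begin{lem}\label{extend}
Over $\bar\Q$, let $T$ be a normal projective variety of dimension $r=2$ or $3$, with a resolution $\tilde T$. Measure degrees by an ample Cartier divisor $H$, and fix $\delta\geq1$. The following holds for all large $N$. Let $\Sigma\in|NH|$ be normal, with smooth irreducible inverse image $\tilde\Sigma\subset\tilde T$. Then every semipolar divisor $G$ of degree $\delta N$ on $\Sigma$ is the trace of a unique effective divisor of degree $\delta$ on $T$, and the latter is semipolar.
\end{lem}

\begin{proof}
Traces are well defined, because $T$ is smooth at the smooth points of $\Sigma$.

We first show that effective divisors $B',B''$ of degree at most $6\delta$ with the same trace are equal. We may remove their common part. Using a generic projection, we find a member of $|cH|$, with $c$ bounded in terms of $(T,H,\delta)$, which contains $B'$ and no component of $B''$. Its intersection with $B''$ has degree $c\deg B''$. It contains, with multiplicities, the common trace, which has degree $N\deg B''$. For $N>c$ we get $B''=0$, and then $B'=0$.

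Now let $j\in\{2,3\}$ and $e=j\delta$. Let $\phi$ be a function on $\Sigma$ with polar divisor $jG$. On $\tilde\Sigma$, write $\phi=\sigma_0/\sigma_1$, where $\sigma_0,\sigma_1$ are sections of a line bundle $\mathcal M$ without common divisor. The kernel $\mathcal F$ of $(\sigma_0,\sigma_1):\cO_{\tilde T}^2\to\mathcal M$ is reflexive of rank 2, with $c_1=-NH$ and $c_2\cdot H^{r-2}=eN$.

For large $N$ we have $(4c_2-c_1^2)\cdot H^{r-2}<0$. Bogomolov's inequality, which holds for the nef and big class $H$ \cite[Theorem 3.2]{La}, shows that $\mathcal F$ is not slope semistable. So $\mathcal F$ has a saturated subsheaf $\cO(-B)$ with $b=B\cdot H^{r-1}<NH^r/2$. Here $b\geq0$, since $\cO(-B)\subset\cO^2$. Computing $c_2$ and using the Hodge index theorem, we find
$$eN\geq B\cdot(NH-B)\cdot H^{r-2}\geq Nb-b^2/H^r\geq Nb/2 .$$
Hence $b\leq2e$, and then $N(b-e)\leq4e^2$. For large $N$ this gives $b\leq e$.

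The inclusion $\cO(-B)\subset\cO^2$ is given by sections $\beta_0,\beta_1$ with $\beta_0\sigma_0+\beta_1\sigma_1=0$ on $\tilde\Sigma$. A nonzero section of $\cO(B)$ cannot vanish on $\tilde\Sigma$, for reasons of degree. So $\phi$ is the restriction of $-\beta_1/\beta_0$. The polar divisor $B_j$ of this function on $T$ has degree at most $e$, and its trace contains $jG$. Comparing degrees, the trace equals $jG$.

By the first paragraph, $3B_2=2B_3$. The divisor $B_3-B_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: a family of abelian surfaces.} Choose an elliptic curve $E/\Q$ of positive rank, without complex multiplication and not geometrically isogenous to $Y$. One of the rank one curves of conductors 37 and 43 will do. Let $T^0\to\bP^1$ be the Weil restriction of $E\times Y$ along $Y\to\bP^1$. It is the Néron model of its generic fibre. Its geometric fibres are $E\times E$, or $E\times\mathbb G_a$ at the four branch points.

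The involution $\iota$ of $Y$ acts on $T^0$, with fixed locus $E\times\bP^1$. The fixed locus of $-\iota$ is the Néron model of the quadratic twist of $E$ by $Y$. Its identity component is the locus $W^0$ where the minimal Weierstrass model $W\to\bP^1$ is smooth. The homomorphism
$$(1+\iota,1-\iota):T^0\to E\times W^0$$
is étale and surjective, with kernel $E[2]\times\bP^1$, so it is finite. Let $T$ be the normalization of $E\times W$ in the function field of $T^0$. This is a normal projective threefold, and $T\setminus T^0$ has dimension 1.

Let $h:T^0\times_{\bP^1}Y\to E$ be the evaluation map. For $b\in E$, the variety $h^{-1}(b)$ is smooth over $Y$ with connected fibres. Let $\Theta_b\subset T$ be the closure of its direct image. It is a prime divisor, which cuts out $\{e_1=b\}+\{e_2=b\}$ on a general fibre $E\times E$. The degree of $\Theta_b$ does not depend on $b$, since it can be computed on a complete curve in $T^0$.

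Let $H_1$ be the pullback to $T$ of an ample class on $E\times W$ of degree 2 on $E$ and degree 3 on the fibres of $W$. Let $\Phi$ be the class of a fibre of $T\to\bP^1$. We claim:

\medskip
$(**)$ \emph{Over $\bar\Q$, an effective divisor $G'$ on $T$ with $G'H_1^2=\Theta_0H_1^2$ and $G'H_1\Phi=\Theta_0H_1\Phi$ is one of the $\Theta_b$.}
\medskip

On the geometric generic fibre $E\times E$, put $\Delta_\pm=\{e_1\pm e_2=0\}$. Then $\Delta_+\Delta_-=4$, $H_1\equiv2\Delta_++3\Delta_-$ and $\Theta_0\equiv\frac12(\Delta_++\Delta_-)$. The class of $G'$ is effective and invariant under exchange of the factors. As $E$ has no complex multiplication, it is $\frac12(i\Delta_++j\Delta_-)$ with integers $i,j\geq0$. The second equality reads $6i+4j=10$, so $i=j=1$.

Thus $G'$ cuts out $\{e_1=b\}+\{e_2=\iota b\}$ for some $b\in E(\bar\Q(Y))$. By the choice of $E$, the point $b$ is constant. So $G'\geq\Theta_b$, and the first equality gives $(**)$.

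\emph{Step 2: a surface.} Fix $0\neq e\in E(\Q)$. In the fibre $E\times E$ above $\infty$, let $E_0=E\times\{e\}$ and $P=(e,e)$. Then $\Theta_0\cdot E_0=1$ and $P\notin\Theta_0$. Fix a resolution of $T$ which is an isomorphism above $T^0$.

Take $N_1$ large, so that in particular Lemma \ref{extend} applies with $\delta=\Theta_0H_1^2$. Let $\Sigma\in|N_1H_1|$ be a general member over $\Q$ containing $E_0$. By Bertini's theorems, $\Sigma$ is normal, and its inverse image in the resolution is smooth and irreducible. It meets $T\setminus T^0$ in finitely many points. It is transverse to the fibres of $T^0$ above the branch locus of $Z_1\to\bP^1$. The trace $\Theta$ of $\Theta_0$ on $\Sigma$ is a geometrically integral curve.

On $\Sigma$, fix an ample divisor $H_0=E_0+2mH_1$, and put
$$H=H_0+2\nu\Phi+2\nu^2H_1 .$$
This divisor is ample, and $\Theta\cdot H$ is odd. Let $G$ be an effective divisor on $\Sigma_{\bar\Q}$ with $G\cdot H=\Theta\cdot H$. Then $G\cdot H_1$ is bounded independently of $\nu$, and hence so are $G\cdot H_0$ and $G\cdot\Phi$. We may therefore fix $\nu$ so large that
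\begin{equation}\label{digits}
G\cdot H=\Theta\cdot H\ \Longrightarrow\ G\cdot H_1=\Theta\cdot H_1\ \text{ and }\ G\cdot\Phi=\Theta\cdot\Phi .
\end{equation}

\emph{Step 3: the curve.} Take $N$ large and odd, and put $n=N(\Theta\cdot H)$. A general curve $C\in|NH|$ through $P$ is smooth, geometrically connected and contained in $T^0$. The map $\gamma:C\to\bP^1$ is étale above the branch locus of $Z_1\to\bP^1$, and $\gamma(P)=\infty$. This linear system has no base point on $\Theta$. By Hilbert's theorem we may also require $C\cap\Theta$ to be a closed point, of degree $n$.

Let $X=V\times_{\bP^1}C$. By Lemma \ref{bm} with $t=\infty$, it satisfies the hypotheses of \cite{CT}.

The curve $C'=C\times_{\bP^1}Y$ is smooth and connected. The trace of $\Theta_b$ on $C$ is the direct image of the fibre of $h:C'\to E$ above $b$. If $b\in E(\Q)$ and this trace is a closed point $M$, then $M$ lifts to a $\Q(M)$-point of $C'$, hence of $Y$. By Lemma \ref{bm}, $M$ is locally soluble and not soluble.

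This situation occurs for infinitely many $b$. Indeed, the fibre of $C'\to E$ above $0$ is integral, so infinitely many fibres are integral by Lemma \ref{hilbert}. Moreover the trace of $\Theta_b$ is reduced for almost all $b$, since it is so for $b=0$. Thus $C$ has infinitely many locally soluble points of degree $n$.

Finally, let $M$ be any non-isolated point of degree $n$. It is semipolar. By Lemma \ref{extend} for $(\Sigma,H)$, it is the trace of a unique semipolar divisor $G$ on $\Sigma$ with $G\cdot H=\Theta\cdot H$. By \eqref{digits} and Lemma \ref{extend} for $(T,H_1)$, the divisor $G$ is the trace of a unique divisor $G'$ satisfying the two equalities of $(**)$. So $G'=\Theta_b$. Uniqueness shows that $G'$ is Galois invariant, so $b\in E(\Q)$. Hence $M$ is not soluble. The soluble points of degree $n$ are therefore isolated, and finite in number.
\end{proof}

\begin{rmq}
By Theorem \ref{lg}, the example has $\ell<n\leq g$. When $\ell<g$ and $J$ is non-simple of positive rank, Theorem \ref{explicit} still applies, and the proof of Theorem \ref{exact}(1) still gives every admissible degree outside the interval $\ell<n\leq g$. We do not know whether an admissible degree inside this interval can be missing from $X$.
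\end{rmq}

\end{document}
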